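\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}{Remark}

\title{Persistence for one-dimensional voter models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the probability that the origin keeps its opinion up to time $t$ in the $q$-state voter model on $\Z$ with kernel $p(\cdot)$. If $p(\cdot)$ has mean zero and finite variance, it is $t^{-\theta(q)+o(1)}$, where $\theta(q)$ is the exponent found by Derrida, Hakim and Pasquier in the nearest neighbour case. If $p(x)$ is of order $|x|^{-3}$, the decay is polynomial but strictly faster. If $p(x)$ is of order $|x|^{-1-\alpha}$ with $1<\alpha<2$, there is no power law: minus the logarithm of the probability is of order $(\log t)^{1+1/\alpha}$.
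\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $q\ge2$ and a probability kernel $p(\cdot)$ whose support generates $\Z$. In the $q$-state voter model $(\eta_t:t\ge0)$, the site $x$ copies the opinion of the site $y$ at rate $p(y-x)$. We take the initial opinions independent and uniform on $\{1,\dots,q\}$ and study the \emph{persistence probability}
$$
\Pi(t)=\PP\big(\eta_s(0)=\eta_0(0)\text{ for all } s\le t\big).
$$

With the nearest neighbour kernel this is the zero temperature Glauber dynamics of the Potts chain. Derrida, Bray and Godr\`eche \cite{DBG} observed numerically that $\Pi(t)$ then decays with a nontrivial exponent, and Derrida, Hakim and Pasquier \cite{DHP} found its value,
\begin{equation}\label{eq:theta}
\theta=\theta(q)=-\frac18+\frac{2}{\pi^2}\left[\arccos\frac{2-q}{\sqrt2\,q}\right]^2 .
\end{equation}
In particular $\theta(2)=3/8$. FitzGerald, Tribe and Zaboronski \cite{FTZ} proved this formula rigorously for coalescing and annihilating Brownian motions. See \cite{BMS} for a survey of persistence, and \cite{CC} for coarsening with power law kernels.

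The derivations of \eqref{eq:theta} rest on Pfaffian formulas, which require that paths cannot cross without meeting. They fail as soon as longer jumps are allowed. The exponent is expected to be universal, but we know of no proof for any kernel of longer range, nor of a result saying how far universality extends. Our first theorem answers the question under the hypothesis
\begin{equation}\tag{F}
\sum_x x\,p(x)=0,\qquad \sigma^2:=\sum_x x^2p(x)<\infty .
\end{equation}

\begin{thm}\label{thm1}
Under {\rm(F)}, $\displaystyle\lim_{t\to\infty}\frac{\log\Pi(t)}{\log t}=-\theta(q)$.
\end{thm}

Among power laws this is optimal. Consider the hypothesis
\begin{equation}\tag{P$_\alpha$}
p(x)=p(-x)\quad\text{and}\quad c|x|^{-1-\alpha}\le p(x)\le C|x|^{-1-\alpha}\quad\text{for all }x\ne0,
\end{equation}
which implies (F) when $\alpha>2$. The next two results cover the other values of $\alpha>1$.

\begin{thm}\label{thm2}
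Under {\rm(P$_2$)} there are constants $c,C>0$ such that, for large $t$,
$$
t^{-C}\le\Pi(t)\le t^{-\theta(q)-c}.
$$
\end{thm}

\begin{thm}\label{thm3}
Under {\rm(P$_\alpha$)} with $1<\alpha<2$ there are constants $c,C>0$ such that, for large $t$,
$$
\exp\big(-C(\log t)^{1+1/\alpha}\big)\le\Pi(t)\le\exp\big(-c(\log t)^{1+1/\alpha}\big).
$$
\end{thm}

\begin{remark}
Under {\rm(P$_2$)} any finite family of dual walks still converges to coalescing Brownian motions, so this scaling limit does not determine the exponent. Convergence to the Brownian web \cite{NRS,BMSV} is a stronger property, but it needs essentially three moments \cite{BMSV} and so cannot give Theorem \ref{thm1}. That theorem concerns the exponent only. We make no claim about the convergence of $t^{\theta}\Pi(t)$.
\end{remark}

We next recall the graphical construction \cite{L}. For each $x,y$, place marks at $x$ pointing to $y$ at the times of a Poisson process of rate $p(y-x)$. The \emph{walk from} $(x,s)$ moves backward in time and follows every mark that it meets. Walks are independent until they meet, and then they coalesce. We call the position of a walk at time $0$ its \emph{root}. The opinion $\eta_s(x)$ is the initial opinion of the root of $(x,s)$.

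For a set $E$ of space-time points, let $N(E)$ be the number of distinct roots of walks from $E$. For a set $I$ of times we write $N(I)$ for $N(\{0\}\times I)$. With $u=1/q$, put
$$
f(I)=\PP\big(\eta_s(0)=1\text{ for all }s\in I\big)=\E\,u^{N(I)},
$$
so that $\Pi(t)=qf([0,t])$. The indicator of opinion $1$ is an attractive spin system. Harris' inequality \cite[Corollary II.2.21]{L} and Jensen's inequality therefore give
\begin{equation}\label{eq:HJ}
f(I\cup J)\ge f(I)f(J),\qquad f(I)\ge u^{\E N(I)} .
\end{equation}
Finally, let $\zeta_h$ be the set of roots of $\{0\}\times[0,h]$, and let $n(h)=\E|\zeta_h|$. Counting marks at the origin shows that $1\le n(h)\le1+h$.

Our method comes from the work of Cox and Durrett \cite{CD} on voter model interfaces, as sharpened by Belhaouari, Mountford and Valle \cite{BMV}. In that work coalescence first makes the walks sparse. Two survivors at distance $k$ are then charged the probability $Ck/\sqrt t$ of not meeting. The effect of walks jumping over one another is controlled in \cite{BMV} by a truncated third moment, which is small as soon as the variance is finite. The corresponding quantity here is
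$$
m(R)=\sum_z p(z)\Big(\frac{|z|^3}{R}\wedge R^2\Big).
$$
It satisfies $m(R/L)\le Lm(R)$ and $m(LR)\le L^2m(R)$ for $L\ge1$. Under (F), summing two geometric series gives
\begin{equation}\label{eq:msum}
\sum_{j\ge0}m(b^j)<\infty\qquad\text{for every }b>1 .
\end{equation}

Persistence brings a new difficulty. At any moment, about $\log t$ of the walks that have recently left the origin are still apart. Normally they would merge with older walks and cost nothing. But each of them may make a long jump and acquire a root of its own. The error at time scale $h$ is therefore not $m(\sqrt h)$ but
$$
\beta(h)=m(\sqrt h)\log h .
$$

\begin{prop}\label{prop1}
Under {\rm(F)} there is $C$ such that, for all $h\ge2$ and $L\ge1$,
$$
\E\big|\{x\in\zeta_h:|x|\ge L\sqrt h\}\big|\le C\big(L^{-3}+\beta(h)\big).
$$
\end{prop}

The function $\beta$ need not tend to zero. By \eqref{eq:msum} and Kronecker's lemma, however, it does so on average along geometric sequences. This is enough for the lower bound in Theorem \ref{thm1}. For the upper bound we only need to observe the origin at a sparse set of times.

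\begin{prop}\label{prop2}
Assume {\rm(F)} or {\rm(P$_2$)}, and let $\eps>0$. For all large $t$ there is a set $\M\subset[0,t]$ with at most $C_\eps\log t$ points such that $f(\M)\le t^{-\theta+\eps}$.
\end{prop}

A single long jump is what destroys tightness of the interface in \cite[Theorem 1.2]{BMV}. The same mechanism, multiplied by the number of recently emitted walks, yields Theorems \ref{thm2} and \ref{thm3}.

Throughout, $c$ and $C$ are positive constants that depend only on $p(\cdot)$ and $q$ unless a subscript says otherwise. We write $(S_t)$ for the rate one walk with kernel $p(\cdot)$ started at $0$. Its natural scale is $a(t)=\sqrt t$ under (F), $a(t)=\sqrt{t\log t}$ under (P$_2$), and $a(t)=t^{1/\alpha}$ under (P$_\alpha$) with $\alpha<2$. In the first two cases we fix $\hat a(t)$, of the same order as $a(t)$, such that $S_{t\,\cdot}/\hat a(t)$ converges to standard Brownian motion. Under (F) we take $\hat a(t)=\sigma\sqrt t$. We let $\rho_t$ be the probability that a given site is the root of some walk from $\Z\times\{t\}$.

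Sections \ref{sec:p1} and \ref{sec:p2} prove the two propositions. Section \ref{sec:t1} proves Theorem \ref{thm1}, and Section \ref{sec:t23} proves Theorems \ref{thm2} and \ref{thm3}. The two appendices collect what we need about random walks and Brownian motions.

\section{Proof of Proposition \ref{prop1}}\label{sec:p1}

Put $w_h(x)=\PP(x\in\zeta_h)$, which is nondecreasing in $h$, and
$$
T(R,h)=\sum_{|x|\ge R}w_h(x),\qquad B(R,h)=\sum_xw_h(x)\Big(\frac{x^2}{R^2}\wedge1\Big).
$$
Note that $T\le B$ and $B(R/2,h)\le4B(R,h)$. A walk started after time $\ell$ passes through $\Z\times\{\ell\}$. Hence $w_h(x)\le w_\ell(x)+\rho_\ell$ for $\ell\le h$. Summing this over $|x|<R$ and over $|x|<R/2$ gives, for any kernel and $R\ge1$,
\begin{align}
n(h)&\le n(\ell)+3R\rho_\ell+T(R,h),\label{eq:nrec}\\
B(R,h)&\le\tfrac14B(R/2,\ell)+3R\rho_\ell+T(R/2,h).\label{eq:Brec}
\end{align}
The next lemma closes these inequalities.

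\begin{lemma}\label{lem:T}
There is $C_0\ge1$ such that, for $h>0$ and $R\ge1$,
$$
T(R,h)\le C_0\,h\times
\begin{cases}
R^{-2}\big[B(R,h)+n(h)m(R)\big]&\text{under {\rm(F)}},\\
R^{-2}\big[B(R,h)\log R+n(h)\big]&\text{under {\rm(P$_2$)}},\\
R^{-\alpha}\,n(h)&\text{under {\rm(P$_\alpha$)}, }\alpha<2 .
\end{cases}
$$
\end{lemma}

\begin{proof}
Fix a smooth $g:\R\to[0,1]$ that vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $(-1,1)$. Put $g_R(x)=g(x/R)$ and
$$
\mathcal Lg_R(x)=\sum_zp(z)\big[g_R(x+z)-g_R(x)\big].
$$
Follow the walks from $\{0\}\times[0,h]$ backward from time $h$. After a time $r$, the set they occupy is distributed as $\zeta_r$. Coalescence can only decrease the sum of $g_R$ over this set, and a new walk at the origin adds $g_R(0)=0$. So if $\mathcal Lg_R\le G$ with $G\ge0$, Dynkin's formula gives
$$
T(R,h)\le\sum_xw_h(x)g_R(x)\le\int_0^h\sum_xw_r(x)G(x)\,dr\le h\sum_xw_h(x)G(x).
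$$

It remains to find $G$. We have $|g'(y)|+|g''(y)|\le C(y^2\wedge1)$. Write $v=(x^2/R^2)\wedge1$ and $\Delta=g_R(x+z)-g_R(x)-zg_R'(x)$. Then
$$
|\Delta|\le C\frac{z^2}{R^2}\Big(v+\frac{z^2}{R^2}\Big)\ \text{ if }|z|\le R,
\qquad
|\Delta|\le1+C\frac{z^2}{R^2}\,v\ \text{ if }|z|>R .
$$
Under (F) the linear terms sum to zero, so $\mathcal Lg_R(x)\le CR^{-2}(v+m(R))$. Under (P$_\alpha$) we cancel the linear terms for $|z|\le R$ by symmetry, and bound the contribution of each longer jump by $p(z)$. This gives $CR^{-2}(v\log R+1)$ if $\alpha=2$, and $CR^{-\alpha}$ if $\alpha<2$.
\end{proof}

Assume (F) for the rest of this section. Let $\delta=1/(64C_0)$ and $h_k=\delta4^k$. Write $b_k=B(2^k,h_k)$, $n_k=n(h_k)$ and $m_k=m(2^k)$. By Lemma \ref{lem:A}(b), $2^k\rho_{h_{k-1}}\le C$. Thus \eqref{eq:Brec} and Lemma \ref{lem:T} give
$$
b_k\le\tfrac14b_{k-1}+C+4C_0\delta\,(4b_k+2n_km_k).
$$
Since $16C_0\delta=\frac14$, it follows that $b_k\le\frac13b_{k-1}+C+Cn_km_k$. We iterate this, using $n_j\le n_k$ and $m_j\le2^{k-j}m_k$ for $j\le k$, and obtain
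$$
b_k\le C+Cn_km_k .
$$
Then \eqref{eq:nrec} yields $n_k\le n_{k-1}+C+Cn_km_k$. As $\sum m_k<\infty$, this implies $n_k\le Ck$ for $k\ge1$. Comparing $h$ with the first $h_k$ above it, we conclude that for $h\ge2$
\begin{equation}\label{eq:nB}
n(h)\le C\log h,\qquad B(\sqrt h,h)\le C(1+\beta(h)).
\end{equation}

Now let $R_1=\sqrt{Lh}$ and $R=L\sqrt h$. By Lemma \ref{lem:T}, \eqref{eq:nB} and the bound $m(R_1)\le Lm(\sqrt h)$,
$$
T(R_1,h)\le C\big(L^{-1}+\beta(h)\big).
$$
Therefore
$$
B(R,h)\le L^{-1}B(R_1,h)+T(R_1,h)\le C\big(L^{-1}+\beta(h)\big).
$$
A second application of Lemma \ref{lem:T}, with $m(R)\le L^2m(\sqrt h)$, gives $T(R,h)\le C(L^{-3}+\beta(h))$. \qed

\section{Proof of Proposition \ref{prop2}}\label{sec:p2}

We keep only those walks that stay in disjoint space-time annuli. Let $\lambda$, the finite set $F\subset(1,\lambda)$ and the variable $\tilde N$ be as in Lemma \ref{lem:B}(b), so that $\E u^{\tilde N}\le\lambda^{-\theta+\eps/3}$. We take $\lambda$ so large that $\lambda^{\eps/3}\ge2$. Put
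$$
Q_j=[-\hat a(\lambda^j),\hat a(\lambda^j)]\times[0,\lambda^j].
$$
Since $\hat a(\lambda^{j+1})/\hat a(\lambda^j)\to\sqrt\lambda$, these boxes are nested for large $j$.

Let $\tilde N_j$ be the number of distinct roots of those walks from $\{0\}\times\lambda^jF$ that stay in $Q_{j+1}\setminus Q_j$. For large $j$ the $\tilde N_j$ depend on disjoint sets of marks, so they are independent. They also count roots in disjoint sets.

A Brownian path almost surely does not touch the boundary of the limiting annulus without leaving the annulus. So Lemma \ref{lem:A}(c) shows that $\tilde N_j$ converges in law to $\tilde N$. Hence there is $j_0$ such that $\E u^{\tilde N_j}\le\lambda^{-\theta+2\eps/3}$ for all $j\ge j_0$.

Let $J=\lfloor\log t/\log\lambda\rfloor$ and $\M=\bigcup_{j_0\le j<J}\lambda^jF$. Then $N(\M)\ge\sum_{j_0\le j<J}\tilde N_j$, and for large $t$
$$
f(\M)\le\lambda^{(-\theta+2\eps/3)(J-j_0)}\le t^{-\theta+\eps}. \qed
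$$

\section{Proof of Theorem \ref{thm1}}\label{sec:t1}

The upper bound follows from Proposition \ref{prop2}, because $f([0,t])\le f(\M)$. For the lower bound we compare one block of times with the Brownian quantity $\varphi(\lambda)$ of Appendix \ref{app:B}.

\begin{lemma}\label{lem:block}
Assume {\rm(F)} and fix $\lambda>1$. There are $s_0$, $\beta_0>0$ and $C_\lambda$ such that, for all $s\ge s_0$:
\begin{enumerate}
\item[(a)] $f([s,\lambda s])\ge\exp\big(-C_\lambda(1+\beta(s))\big)$;
\item[(b)] $f([s,\lambda s])\ge\varphi(\lambda)/2$ if $\beta(s)\le\beta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\delta\le\frac12$, $h=\delta s$ and $\ell=\lceil(\lambda-1)/\delta\rceil$. For $0\le i<\ell$ put $t_i=s+(i-1)h$. The intervals $[t_i+h,t_i+2h]$ cover $[s,\lambda s]$. Let $\Xi_i$ be the set of positions at time $t_i$ of the walks from $\{0\}\times[t_i+h,t_i+2h]$. It has three properties.
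\begin{itemize}
\item It is independent of the marks before time $t_i$.
\item Its walks have run for a time at least $h$, so $\PP(x\in\Xi_i)\le\rho_h\le C/\sqrt h$.
\item It is contained in a copy of $\zeta_{2h}$, so Proposition \ref{prop1} applies to it. Here $\beta(2h)\le C_\delta\beta(s)$.
\end{itemize}
With $\delta=\frac12$, the last two properties give $\E|\Xi_i|\le C(1+\beta(s))$. Since $N([s,\lambda s])\le\sum_i|\Xi_i|$, part (a) follows from \eqref{eq:HJ}.

For (b), use Lemma \ref{lem:B}(c) to choose $\omega\in(0,\frac12)$ with
\begin{equation}\label{eq:thick}
\E\,u^{N^B([-\omega,\omega]\times[1-\omega,\lambda])}\ge\tfrac34\varphi(\lambda).
\end{equation}
Let $\delta<\omega$ satisfy $\omega\sigma\ge\sqrt{2\delta}$, let $\kappa>0$, and consider the grid
$$
\Gamma=\big\{(\lfloor j\kappa\sigma\sqrt s\rfloor,t_i):\ j\in\Z,\ |j\kappa|\le\omega,\ 0\le i<\ell\big\}.
$$
Call $x\in\Xi_i$ \emph{stray} if its root is not the root of a point of $\Gamma$. If there are no stray points, then $N([s,\lambda s])\le N(\Gamma)$.

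By Proposition \ref{prop1}, the expected number of $x\in\Xi_i$ with $|x|\ge\omega\sigma\sqrt s$ is at most $C(\delta/\omega^2)^{3/2}+C_\delta\beta(s)$. The expected number of other points of $\Xi_i$ is at most $C\sqrt s/\sqrt h=C\delta^{-1/2}$. Each of these lies within $\kappa\sigma\sqrt s+1$ of a grid point at time $t_i\ge s/2$. By the first property and Lemma \ref{lem:A}(a), it is stray with conditional probability at most $C\kappa$ when $s$ is large. Summing over $i$, we find
$$
f([s,\lambda s])\ge\E u^{N(\Gamma)}-C_\lambda\big(\delta^{1/2}\omega^{-3}+\delta^{-3/2}\kappa\big)-C_{\lambda,\delta}\,\beta(s).
$$
Choose $\delta$, then $\kappa$, then $\beta_0$, so that the subtracted terms total at most $\frac3{16}\varphi(\lambda)$ when $\beta(s)\le\beta_0$. After rescaling, $\Gamma$ converges to a finite subset of the rectangle in \eqref{eq:thick}. So Lemma \ref{lem:A}(c) gives $\liminf_{s\to\infty}\E u^{N(\Gamma)}\ge\frac34\varphi(\lambda)$, and (b) follows.
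\end{proof}

Fix $\lambda>1$ and $j_0$ with $\lambda^{j_0}\ge s_0$. If $\beta(\lambda^j)>\beta_0$, then $1+\beta(\lambda^j)\le(1+\beta_0^{-1})\beta(\lambda^j)$. So \eqref{eq:HJ} and Lemma \ref{lem:block} give
$$
\log f([0,\lambda^J])\ge\log f([0,\lambda^{j_0}])+J\log\frac{\varphi(\lambda)}2-C_\lambda(1+\beta_0^{-1})\sum_{j_0\le j<J}\beta(\lambda^j).
$$
The last sum equals $(\log\lambda)\sum j\,m(\lambda^{j/2})$, which is $o(J)$ by \eqref{eq:msum} and Kronecker's lemma. As $\Pi$ is nonincreasing, we obtain
$$
\liminf_{t\to\infty}\frac{\log\Pi(t)}{\log t}\ge\frac{\log(\varphi(\lambda)/2)}{\log\lambda}.
$$
By Lemma \ref{lem:B}(a), the right side tends to $-\theta$ as $\lambda\to\infty$. \qed

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{sec:t23}

In this section we assume (P$_\alpha$) with $1<\alpha\le2$.

\subsection*{Lower bounds}
By \eqref{eq:HJ} it suffices to bound $n(t)$ from above.

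Let $\alpha<2$. Apply \eqref{eq:nrec} with $\ell=h/2$ and $R=h^{1/\alpha}n(h)^{1/(1+\alpha)}$. Lemmas \ref{lem:T} and \ref{lem:A}(b) give
$$
n(h)-n(h/2)\le Cn(h)^{1/(1+\alpha)}.
$$
With $b=\alpha/(1+\alpha)$, this implies
$$
n(h)^b-n(h/2)^b\le n(h)^{b-1}\big(n(h)-n(h/2)\big)\le C .
$$
Hence $n(t)\le C(\log t)^{1+1/\alpha}$.

Let $\alpha=2$. For $k\ge1$ put $h_k=\delta4^k/k$, where again $\delta=1/(64C_0)$. Write $b_k=B(2^k,h_k)$, $n_k=n(h_k)$ and $\mu_k=\max_{1\le j\le k}n_j/j$. By Lemma \ref{lem:A}(b) we still have $2^k\rho_{h_{k-1}}\le C$. So \eqref{eq:Brec} and Lemma \ref{lem:T} give
$$
b_k\le\tfrac14b_{k-1}+C+4C_0\delta\,(4b_k+\mu_k).
$$
Thus $b_k\le\frac13b_{k-1}+C+\frac1{12}\mu_k$, and by iteration $b_k\le C+\frac18\mu_k$. Now \eqref{eq:nrec} gives $n_k\le n_{k-1}+C+\frac18\mu_k$, whence $\mu_k\le C+\frac18\mu_k$. So $\mu_k$ is bounded, and $n(t)\le C\log t$.

\subsection*{The cost of long jumps}
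Let $t$ be large, let $L\ge2$ be an integer, and let $\M\subset[0,t]$ be finite. We use the time scales $s_k=64^k\sqrt t$ for $0\le k<K$, where $K$ is the number of $k\ge0$ with $2s_k\le t$. Thus $K$ is of order $\log t$. Put $a_k=\lceil Aa(s_k)\rceil$, where the constant $A\ge1$ is so large that
$$
\PP\Big(\sup_{r\le2s_k}|S_r|<a_k\Big)\ge\tfrac12 .
$$
Such an $A$ exists, by truncating the jumps at $a_k$ and using Kolmogorov's inequality.

Let $W_k=\Z\cap[La_k,2La_k)$. A point $(y,r)\in W_k\times[s_k,2s_k]$ is \emph{hostile} if the walk from it stays at distance less than $a_k$ from $y$ and its root does not have initial opinion $1$. Let $z_k(r)$ be the fraction of $y\in W_k$ for which $(y,r)$ is hostile, and put
$$
Z_k=\Big\{\int_{s_k}^{2s_k}z_k(r)\,dr\ge\frac{s_k}{24}\Big\}.
$$
The hostile points of scale $k$ are determined by the marks and initial opinions at the sites of $W_k^+=[(L-1)a_k,(2L+1)a_k]$. These intervals are disjoint, since $a_{k+1}\ge7a_k$ for large $t$.

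Let $h=t^{1/20}$ and $w=h^3$. The interval $[-w,w]$ is disjoint from every $W_k^+$. Fix $\lfloor s_k/h\rfloor$ disjoint intervals $J\subset[s_k,2s_k]$ of length $h$, and call the boxes $[-w,w]\times J$ the \emph{slots} of scale $k$. A slot is \emph{visited} if a walk from $\{0\}\times\M$ enters it. Let $U_k$ be the event that at most $s_k/(96h)$ slots of scale $k$ are visited. Let $\mathcal A$ be the event that $\eta_s(0)=1$ for all $s\in\M$.

\begin{lemma}\label{lem:jump}
There is $c>0$, not depending on $L$ or $\M$, such that the following hold for large $t$.
\begin{enumerate}
\item[(a)] The events $Z_k$ are independent, and $\PP(Z_k^c)\le e^{-L/96}$.
\item[(b)] With $\gamma_k=c\,n(\sqrt h)\,s_k(La_k)^{-\alpha}-t^{-1/4}$,
$$
f([0,t])\le\E\Big[\mathbf 1_{\mathcal A}\prod_{k<K}\exp\big(-\gamma_k\mathbf 1_{Z_k\cap U_k}\big)\Big].
$$
\item[(c)] Given the marks after time $2s_k$, the probability of $U_k^c$ is at most $C|\M|\,t^{-1/20}$.
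\end{enumerate}
\end{lemma}

\begin{proof}
(a) Independence follows from the disjointness of the $W_k^+$. Cut $W_k$ into $L$ intervals of length $a_k$ and retain every third one. For each retained interval $V$, consider the proportion of $V\times[s_k,2s_k]$ that is hostile. These $\lceil L/3\rceil$ proportions are independent, lie in $[0,1]$, and have mean at least $\frac12(1-u)\ge\frac14$. On $Z_k^c$ their average is less than $\frac18$. Hoeffding's inequality gives the bound.

(b) Let $\mathcal G$ be generated by the initial opinions, the marks at sites of $\bigcup_kW_k^+$, and the trajectories of the walks from $\{0\}\times\M$. The hostile points, the visited slots and the events $\mathcal A$, $Z_k$, $U_k$ are $\mathcal G$-measurable. A trajectory reveals only the marks lying on it. So, given $\mathcal G$, the marks in the unvisited slots are independent and have their original law.

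Fix an unvisited slot $[-w,w]\times J$ of scale $k$. Follow the walks from $\{0\}\times J$ through the slot, and kill each one when it leaves $[-w,w]$. Let $\zeta'_r$ be the set they occupy after a backward time $r\le h$. Let $Y$ be the number of their jumps that land on a hostile point. If $Y\ge1$, then the origin has an opinion other than $1$ at some time in $J$. The expectations in the rest of this argument are conditional on $\mathcal G$.

On average $h$ walks leave the origin during $J$. By Markov's inequality, each is killed by leaving $[-w,w]$ with probability at most $Ch/w$. So for $r\ge\sqrt h$,
$$
\E|\zeta'_r|\ge n(r)-Ch^2/w\ge\tfrac12n(\sqrt h).
$$
At time $r'\in J$, a walk in $[-w,w]$ jumps to a hostile point at a rate between $c(La_k)^{-\alpha}z_k(r')$ and $C/s_k$. Let $J'$ be $J$ with its last $\sqrt h$ units of time removed. Then
$$
\E Y\ge c\,n(\sqrt h)(La_k)^{-\alpha}\int_{J'}z_k(r')\,dr' .
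$$
The number of walks is at most one plus a Poisson variable of mean $h$, so the upper bound on the rate gives $\E[Y(Y-1)]\le Ch^4/s_k^2$. We also have $\PP(Y\ge1)\ge\E Y-\E[Y(Y-1)]$.

Sum these bounds over the unvisited slots of scale $k$. On $Z_k\cap U_k$, the integrals add up to at least
$$
\frac{s_k}{24}-\frac{s_k}{96}-o(s_k)\ge\frac{s_k}{48}.
$$
The second moments add up to at most $Ch^3/s_k\le t^{-1/4}$. So the sum of the probabilities $\PP(Y\ge1)$ is at least $\gamma_k$ on $Z_k\cap U_k$. Persistence of opinion $1$ requires $\mathcal A$, and also $Y=0$ in every unvisited slot. Conditional independence now gives (b).

(c) A walk that enters a slot stays where it is for one unit of time with probability at least $e^{-1}$. So the expected number of slots of scale $k$ that it visits is at most a constant times the expected time that it spends in $[-w,w]$ during a period of length $s_k+1$. Since $\sup_x\PP(S_r=x)\le C/\sqrt r$, this is at most $Cw\sqrt{s_k}$, wherever the walk starts. Markov's inequality bounds the probability in (c) by $C|\M|wh/\sqrt{s_k}\le C|\M|t^{-1/20}$.
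\end{proof}

Put $G(t)=-\log f([0,t])$. By \eqref{eq:HJ},
\begin{equation}\label{eq:Gn}
\log q\le G(t)\le n(t)\log q .
\end{equation}

\subsection*{Upper bound in Theorem \ref{thm3}}
Take $\M=\emptyset$, so that $\mathcal A$ and all the $U_k$ are sure. Let $y=n(t^{1/40})^{1/(1+\alpha)}\ge1$ and $L=\lceil L_0y\rceil$, where $L_0$ is a large constant. Since $s_ka_k^{-\alpha}\ge c$, for large $t$ we have $\gamma_k\ge\kappa y$ with $\kappa=cL_0^{-\alpha}$. Lemma \ref{lem:jump}(a) and (b) give
$$
f([0,t])\le\big(e^{-\kappa y}+e^{-L_0y/96}\big)^K\le e^{-\kappa yK/2}.
$$
The last step holds once $L_0$ is so large that $\kappa\le L_0/200$ and $e^{-L_0/200}\le\kappa/2$.

By \eqref{eq:Gn}, there is therefore $t_0>1$ such that
$$
G(t)\ge c\,(\log t)\,G(t^{1/40})^{1/(1+\alpha)}\qquad\text{for }t\ge t_0 .
$$
In terms of $\tilde G(t)=G(t)/(\log t)^{1+1/\alpha}$, this reads $\tilde G(t)\ge c_1\tilde G(t^{1/40})^{1/(1+\alpha)}$. Choose $c_2>0$ such that $c_2\le c_1^{1+1/\alpha}$ and $\tilde G\ge c_2$ on $[t_0^{1/40},t_0]$. By induction, $\tilde G(t)\ge c_2$ for all $t\ge t_0$. This completes the proof of Theorem \ref{thm3}. \qed

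\subsection*{Upper bound in Theorem \ref{thm2}}
Proposition \ref{prop2} and \eqref{eq:Gn} give $n(\sqrt h)\ge c\log t$. Also $s_k/a_k^2\ge c/\log t$. So for fixed $L$ and large $t$ we have $\gamma_k\ge cL^{-2}$.

By Lemma \ref{lem:jump}(a), the probability that at least $K/4$ of the $Z_k$ fail is at most $2^Ke^{-LK/384}$. Fix $L$ so that this is at most $t^{-\theta-1}$ for large $t$. Then there is $c_3\in(0,1)$, not depending on $\M$, such that the product in Lemma \ref{lem:jump}(b) is at most $t^{-c_3}$ whenever $Z_k\cap U_k$ holds for at least $K/2$ values of $k$.

Now take $\M$ from Proposition \ref{prop2} with $\eps=c_3/2$. The event $U_k$ depends only on marks after time $s_k\ge2s_{k-1}$. So we may apply Lemma \ref{lem:jump}(c) successively, in decreasing order of $k$. The probability that at least $K/4$ of the $U_k$ fail is at most
$$
2^K\big(Ct^{-1/20}\log t\big)^{K/4},
$$
which is at most $t^{-\theta-1}$ for large $t$. Since $\PP(\mathcal A)=f(\M)\le t^{-\theta+c_3/2}$, we conclude that
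$$
f([0,t])\le t^{-\theta-c_3/2}+2t^{-\theta-1}.
$$
This completes the proof of Theorem \ref{thm2}. \qed

\appendix

\section{Basic results on random walks}

The following facts are standard. The argument for (b) goes back to Bramson and Griffeath \cite{BG}, and versions of (c) appear in \cite{NRS}. We give proofs because we need them for all the kernels considered here.

\begin{lemma}\label{lem:A}
Assume {\rm(F)}, or {\rm(P$_\alpha$)} with $1<\alpha\le2$, and let $t\ge2$.
\begin{enumerate}
\item[(a)] For each $\eps>0$ there is $c_\eps>0$ such that two independent walks started at distance $y\le c_\eps a(t)$ meet by time $t$ with probability at least $1-\eps$. Under {\rm(F)}, the probability that they have not met is at most $Cy/\sqrt t$ for every $y$.
\item[(b)] $\rho_t\le C/a(t)$.
\item[(c)] Assume {\rm(F)} or {\rm(P$_2$)}, and rescale space by $\hat a(s)$ and time by $s$. Take finitely many starting points that converge, as $s\to\infty$, to distinct points of $\R\times(0,\infty)$. Then the walks from these points converge in law to backward coalescing Brownian motions, jointly with the number of roots of each subfamily.
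\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\tau$ be the meeting time, and put $\psi(\xi)=2\sum_zp(z)(1-\cos z\xi)$. The Fourier formula for the resolvent of the difference walk gives
$$
(1-e^{-1})\PP(\tau>t)\le1-\E e^{-\tau/t}
=\int_{-\pi}^{\pi}\frac{1-\cos y\xi}{t^{-1}+\psi(\xi)}\,d\xi\Big/\int_{-\pi}^{\pi}\frac{d\xi}{t^{-1}+\psi(\xi)} .
$$
Under (F), under (P$_2$), and under (P$_\alpha$) with $\alpha<2$, the function $\psi$ is of order $\xi^2$, $\xi^2\log(10/|\xi|)$ and $|\xi|^\alpha$ respectively. So the numerator is at most $Cy$, $Cy/\log(2+y)$ and $Cy^{\alpha-1}$ respectively. Restricting to $|\xi|\le1/a(t)$ shows that the denominator is at least $ct/a(t)$. Both claims follow.

(b) Start walks from all sites, and suppose that their density after some time is $r$. Cut $\Z$ into intervals of length $\ell=\lceil4/r\rceil$, and pair off the walks within each interval. The expected number of pairs per interval is at least $(r\ell-1)/2\ge3r\ell/8$. By (a), each pair meets with probability at least $\frac12$ within a further time $t'$, provided $a(t')\ge C/r$. By translation invariance, the density is then at most $13r/16$. Since $a$ is regularly varying with positive index, the total time needed to reach density $(13/16)^j$ by such steps is comparable with the length of the last step. This proves (b).

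(c) Independent walks converge to independent Brownian motions. For each pair, consider the first time at which their difference vanishes or changes sign. After rescaling, this time converges, jointly with the paths, to the Brownian meeting time. At that moment the two walks are no farther apart than their largest jump, which is $o(\hat a(s))$ in probability. By (a) and the strong Markov property, they meet within a further time $o(s)$. So all the pairwise meeting times converge. The coalescing system is obtained from the independent one by letting the walk of higher index follow the other after each meeting. The limiting meeting times are almost surely distinct from each other and from the initial and final times, so the claim follows.
\end{proof}

\section{Basic results on coalescing Brownian motions}\label{app:B}

We use standard properties of the Brownian web and its dual \cite{A,TW,SSS}. The forward coalescing paths started from $\R\times\{0\}$ cut $\R\times(0,\infty)$ into open \emph{cells}. Finitely many cells meet any compact subset of $\R\times(0,\infty)$. The backward paths from countably many given points are coalescing Brownian motions. They do not cross forward paths, and two of them have the same root if and only if they start in the same cell. Let $N^B(E)$ be the number of cells that meet $E$, and put
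$$
\varphi(\lambda)=\E\,u^{N^B(\{0\}\times[1,\lambda])}.
$$

The value of $\theta$ enters the paper only through the following result.

\begin{thm}[\cite{FTZ}, confirming \cite{DHP}]\label{thm:FTZ}
Start coalescing Brownian motions from every point of $(0,\infty)$ and kill them at $0$. Let $H^+(\lambda)$ be the number of particles killed during $(1,\lambda)$. Then $\E\,q^{-H^+(\lambda)}=\lambda^{-\theta(q)/2+o(1)}$ as $\lambda\to\infty$.
\end{thm}

Colouring the cells independently shows that this expectation has a second description. It is the probability that no particle is killed during $(1,\lambda)$ when colliding particles annihilate with probability $1/(q-1)$ and coalesce otherwise. This is the non-crossing probability studied in \cite{FTZ}.

Let $Q(\lambda)=[-\sqrt\lambda,\sqrt\lambda]\times[0,\lambda]$.

\begin{lemma}\label{lem:B}
The following hold.
\begin{enumerate}
\item[(a)] $\varphi(\lambda)=\lambda^{-\theta+o(1)}$ as $\lambda\to\infty$.
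\item[(b)] For each $\eps>0$ and all large $\lambda$, there is a finite set $F\subset(1,\lambda)$ with the following property. If $\tilde N$ is the number of distinct roots of those backward paths from $\{0\}\times F$ that stay in $Q(\lambda)\setminus Q(1)$, then $\E u^{\tilde N}\le\lambda^{-\theta+\eps}$.
\item[(c)] For fixed $\lambda$, $\E\,u^{N^B([-\omega,\omega]\times[1-\omega,\lambda])}\to\varphi(\lambda)$ as $\omega\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with three observations.

First, let $\delta(M)$ be the probability that some backward path from the axis $\{0\}\times(0,\infty)$, started at a rational time, does one of two things: it starts after time $M$ and meets $Q(1)$, or it starts before time $1/M$ and leaves $Q(1)$. Then $\delta(M)\to0$ as $M\to\infty$. Indeed, the first possibility is excluded if the forward paths from $(\pm R,0)$ avoid $Q(1)$ and coalesce before time $M$. This is likely if $R$, and then $M$, is large. The second is excluded if the forward paths from $(\pm\frac12,0)$ move by less than $\frac14$ up to time $1/M$.

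Second, we need an inequality of van den Berg--Kesten type. Fix a countable set of starting points, and declare some measurable set of paths \emph{bad}. Let $\delta$ be the probability that the path from at least one of the points is bad. Let $D$ be the number of roots that are reached by bad paths only. Then
\begin{equation}\label{eq:BK}
\PP(D\ge j)\le\delta^j .
\end{equation}
To see this, draw the paths one at a time. Each root counted by $D$ is first reached by a bad path that is disjoint from all the earlier paths. Suppose that $j-1$ such paths have appeared. The remaining paths, stopped when they hit one already drawn, can be extended to an independent copy of the coalescing system from the remaining points. So another such path appears with conditional probability at most $\delta$.

Third, let $\eps\in(0,1)$, and suppose that $N'\ge N-D$ with $N\ge0$ and $\E u^{-D/\eps}\le2$. H\"older's inequality gives
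\begin{equation}\label{eq:Holder}
\E u^{N'}\le2\,(\E u^{N})^{1-\eps}.
\end{equation}

(a) Let $H$ be the number of cells that first meet the axis during $(1,\lambda)$. A cell rooted in $(0,\infty)$ first meets the axis when its left boundary hits $0$. So the cells of this kind that are counted by $H$ correspond to the particles counted in Theorem \ref{thm:FTZ}. The same is true on the negative side, and the two sides are independent. Hence $\E u^H=\lambda^{-\theta+o(1)}$. Since $N^B(\{0\}\times[1,\lambda])\ge H$, we get $\varphi(\lambda)\le\lambda^{-\theta+o(1)}$.

Conversely, $H\ge N^B(\{0\}\times[M,\lambda])-D$, where $D$ counts the cells that meet the axis both before time $1$ and after time $M$. Split these cells according to whether their root lies in $[-M^{1/4},M^{1/4}]$. For roots inside this interval, apply \eqref{eq:BK} to the paths started after time $M$. For roots outside it, apply \eqref{eq:BK} to the paths started before time $1$. By scaling, each of the two counts has a geometric tail with ratio at most $\delta(\sqrt M)$. So, given $\eps$, we have $\E u^{-D/\eps}\le2$ for $M$ large. Then \eqref{eq:Holder} and scaling give
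$$
\lambda^{-\theta+o(1)}\le2\varphi(\lambda/M)^{1-\eps}.
$$
Letting $\lambda\to\infty$ and then $\eps\to0$ proves (a).

(b) Let $\eps'\in(0,1)$ and $\lambda>M^2$. Cells are open, so by monotone convergence there is a finite set $F\subset(M,\lambda/M)$ of rational times with
$$
\E u^{N^B(\{0\}\times F)}\le2\varphi(\lambda/M^2).
$$
Call a path bad if it leaves $Q(\lambda)\setminus Q(1)$. By scaling, a bad path from $\{0\}\times F$ exists with probability at most $2\delta(M)$. Moreover $\tilde N=N^B(\{0\}\times F)-D$, with $D$ as in \eqref{eq:BK}. For $M$ large, depending only on $\eps'$, \eqref{eq:Holder} gives
$$
\E u^{\tilde N}\le2\big(2\varphi(\lambda/M^2)\big)^{1-\eps'}.
$$
Now take $\eps'$ small and use (a).

(c) It suffices to show that, almost surely, every cell whose closure meets $\{0\}\times[1,\lambda]$ meets this segment itself. Almost surely no forward path is at $0$ at time $1$ or at time $\lambda$, and no two forward paths coalesce on the axis. So if a boundary of a cell touches the segment, the cell is alive at and just after the first time this happens. The boundary is a Brownian path, so it immediately takes both signs. Hence the cell meets the segment.
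\end{proof}

\end{document}
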